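# A short proof of the Keevash–Mycroft theorem by local exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keevash and Mycroft proved that a simplicial complex with a large degree sequence has a perfect matching unless it is close to a space barrier or a divisibility barrier. We give a short, self-contained proof of the general multipartite form of this theorem. We cut the vertex set into blocks and repair unmatched blocks by rematching a bounded number of others. The proof uses no regularity lemma, blow-up lemma, absorbing set or nibble. The only results quoted are Farkas' lemma and the bounded differences inequality. The proof also reduces the imbalance in the multipartite theorem from $o(n)$ to $O(1)$.

## 1. Introduction

### 1.1 The theorem

Fix $k\ge2$ and $r\ge1$. Let $V$ be the disjoint union of *parts* $V_1,\dots,V_r$, each of size $n$. The *type* of a set $S\subseteq V$ is the vector $(|S\cap V_i|)_{i\in[r]}$. We write $\mathbf u_i$ for unit vectors and $\mathbf 1$ for an all-ones vector.

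Fix a nonempty finite multiset $I$ of vectors in $\mathbb Z_{\ge0}^r$, each with coordinate sum $k$. We assume that $I$ is

- *uniform*: $\sum_{\tau\in I}\tau=b\mathbf 1$ for some integer $b$;
- *connected*: the graph on $[r]$ in which $i,i'$ are adjacent when some $\tau\in I$ has $\tau_i,\tau_{i'}>0$ is connected.

Let $\langle I\rangle$ be the lattice generated by $I$.

An *$I$-complex* $J$ is a nonempty downward-closed family of subsets of $V$, called *faces*, each of whose types is coordinatewise at most some $\tau\in I$. A *$j$-face* is a face of size $j$, and an *edge* is a $k$-face. A multiset of edges is *balanced* if its multiset of types is a multiple of $I$.

For a face $e$, let $N(e)=\{v\notin e: e\cup\{v\}\in J\}$. Call $i\in[r]$ *admissible* for $e$ if $\operatorname{type}(e)+\mathbf u_i\le\tau$ for some $\tau\in I$. Let $\delta_j(J)$ be the minimum of $|N(e)\cap V_i|$ over all $j$-faces $e$ and admissible $i$. Call $J$ *$\alpha$-dense* if
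$$\delta_0(J)=n\qquad\text{and}\qquad \delta_j(J)\ge(1-j/k-\alpha)n\quad(1\le j<k).$$

A *$\beta$-space barrier* is a set $S$ with $\lfloor pn/k\rfloor$ vertices in each part, for some $p\in[k-1]$, such that at most $\beta n^k$ edges have more than $p$ vertices in $S$.

For a partition $\mathcal Q$ of $V$, let $L^\mu_{\mathcal Q}\subseteq\mathbb Z^{\mathcal Q}$ be generated by the vectors that equal $(|e\cap Q|)_{Q\in\mathcal Q}$ for at least $\mu n^k$ edges $e$. A *$\mu$-divisibility barrier* is a proper refinement $\mathcal Q$ of $\{V_1,\dots,V_r\}$ such that

- $\mathcal Q$ has at most $kr$ sets, each of size at least $\delta_{k-1}(J)-\mu n$;
- $L^\mu_{\mathcal Q}$ contains no vector $\mathbf u_Q-\mathbf u_{Q'}$ with $Q\ne Q'$ inside the same $V_i$.

In the language of [6], this lattice is incomplete and transferral-free.

**Theorem 1.** *Given $k,r,I$ and $\beta,\mu>0$, there are $\alpha>0$ and $K$ such that the following holds for all large $n$. Let $J$ be an $\alpha$-dense $I$-complex with no $\beta$-space barrier.*

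*(i) $J$ has a balanced matching covering all but at most $K$ vertices.*

*(ii) If $J$ also has no $\mu$-divisibility barrier and $n\mathbf 1\in\langle I\rangle$, then $J$ has a perfect matching that becomes balanced after deleting at most $K$ edges.*

Part (ii) contains both main theorems of Keevash and Mycroft [6] and their common generalisation.

- **Theorem 2.9 of [6]** is the case $r=1$, $I=\{(k)\}$. Here $b=k$, every matching is balanced, and $n\mathbf 1\in\langle I\rangle$ means $k\mid n$. The reader may wish to keep this case in mind.
- **Theorem 2.10 of [6]** is the case where $I$ consists of all $0/1$ vectors with $k$ ones. Its hypothesis $k\mid rn$ gives $n\mathbf 1\in\langle I\rangle$. This is trivial if $r=k$, and if $r>k$ it holds because $\langle I\rangle$ contains every $\mathbf u_i-\mathbf u_{i'}$.
- **Theorem 7.11 of [6]** is the case $I=I(F)$ and $b\mid n$, applied with $\beta/2$, $\mu/2$ and $\alpha\le\mu/2$.

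Part (i) likewise contains Theorems 2.4 and 2.7 of [6]. The perfect matchings in [6] are balanced up to $o(n)$ edges, whereas (ii) gives $O(1)$. Exact balance is impossible in general [6, Construction 2.11].

For $r>1$, "transferral-free" refers to differences within one $V_i$, as in [7, §2] and [4]. Differences across parts cannot be excluded: two disjoint copies of $K_{n/2,n/2,n/2}$ with $n/2$ odd would be a counterexample for $k=2$, $r=3$.

### 1.2 Earlier proofs and what is new

The original proof [6, Chapters 3–7] uses strong hypergraph regularity, the hypergraph blow-up lemma and a theory of transferrals.

The simplest previous proof I know is Han's [4], which avoids regularity. It builds an absorbing set using a partition lemma from [5] and an absorbing lemma from [3]. It then converts many fractional matchings into an almost perfect matching by a probabilistic argument of Han, Kohayakawa and Person. The existence of the fractional matchings is quoted from [6, Lemma 7.2].

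Lang [8] gave a general tiling framework whose hypotheses concern constant-size samples. Stability results are derived from it through property testing.

Here is our proof for $r=1$. Cut $V$ arbitrarily into $k$-sets, and let $X$ be one that is not an edge. Sample a constant number of the others. The complex $R$ that they span inherits the hypotheses. Hence $R$ has a fractional perfect matching with all weights positive, and its edges generate the full lattice. It follows that a suitable constant-size blow-up of $R$, together with $X$, has a perfect matching. Such a blow-up occurs in $J$ *as a union of our $k$-sets*. Rematching it reduces the number of non-edges, and we repeat.

Three steps account for the simplification.

1. A bounded exchange of whole blocks (Lemma 6) replaces both the almost perfect matching and the absorption.
2. Any barrier in the sample is described by boundedly many neighbourhoods, so it transfers directly to $J$ (Lemma 4). No reachability theory or property-testing theorem is needed.
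3. One short argument (Lemma 2) does the work of the two long geometric lemmas [6, Lemmas 5.1 and 7.2].

Several ideas are borrowed. Blowing up a sample by Erdős's theorem [1], and matching the blow-up using fractional and integral solutions, follows Lang [8]; see also [9]. Blocks of a matching are sampled in [6, Lemma 5.5], inside a regularity reduction. Describing a partition by a few sampled vertices is a standard idea from property testing [2]. Lemma 2 adapts the separating-hyperplane method of [6, Lemma 5.1], which goes back to Rödl, Ruciński and Szemerédi.

### 1.3 Tools and conventions

**Farkas' lemma** [11]. If a rational vector $y$ is not a nonnegative rational combination of rational vectors $y_1,\dots,y_N$, then some $a$ has $a\cdot y<0$ and $a\cdot y_\ell\ge0$ for all $\ell$.

**Bounded differences** [10]. Let $Y$ be a function of at most $s$ independent random variables, and suppose that changing one variable changes $Y$ by at most $c$. Then $\Pr(|Y-\mathbb EY|\ge\lambda)\le2\exp(-2\lambda^2/(sc^2))$.

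Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k,r,I$. We fix $\alpha$ sufficiently small in terms of $k,r,I,\beta,\mu$, and put
$$\varepsilon=\sqrt\alpha,\qquad C=\lceil1/\alpha\rceil.$$
We write $\chi(e)$ for the indicator vector of a set $e$, and $\chi(M)=\sum_{e\in M}\chi(e)$ for a multiset $M$ of sets.

An *ordering* of $\tau\in I$ is a sequence $f=(f_0,\dots,f_{k-1})$ in which each $i$ occurs $\tau_i$ times. If a $j$-face has its vertices in parts $f_0,\dots,f_{j-1}$, then $f_j$ is admissible for it. So we can build edges greedily *along $f$*. In particular, in a $3\alpha$-dense complex with parts of size $m$, every $\tau\in I$ is the type of an edge, and every vertex lies in $\Omega(m^{k-1})$ edges.

## 2. A positive fractional matching

**Lemma 2.** *Let $R$ be a $3\alpha$-dense $I$-complex on $W$, with parts $W_1,\dots,W_r$ of size $m$. Suppose that*

> **(S)** *for each $p\in[k-1]$, every set with at least $(p/k-\varepsilon)m$ vertices in each $W_i$ contains a $(p+1)$-face of $R$.*

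*Then some balanced multiset of edges of $R$ contains every edge and covers all vertices equally often.*

*Proof.* A *bundle* is a list $T=(e_\tau)_{\tau\in I}$ of edges in which $e_\tau$ has type $\tau$. Every edge lies in a bundle. Put $y_T=\chi(T)-(b/m)\mathbf 1$. It suffices to find positive integers $w_T$ with $\sum_Tw_Ty_T=0$. These exist if $-\sum_Ty_T$ is a nonnegative rational combination of the $y_T$. By Farkas' lemma, it is therefore enough to show that if $a\in\mathbb R^W$ has $a\cdot y_T\ge0$ for all $T$, then $a\cdot y_T=0$ for all $T$.

Regard $a$ as a weighting of the vertices. Each $y_T$ sums to zero on every part, so we may assume that the minimum weight in each part is $0$. We will show that $a=0$.

*The greedy bound.* For $x\in(0,1]$, let $g_i(x)$ be the $\lceil xm\rceil$-th smallest weight in $W_i$. Set
$$h_i(0)=0,\qquad h_i(j)=g_i(j/k+4\alpha)\quad(1\le j<k),\qquad D=\max_ih_i(k-1).$$
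If $i$ is admissible for a $j$-face, then at most $(j/k+3\alpha)m$ vertices of $W_i$ fail to extend it, and none fail if $j=0$. So it can be extended by a vertex of $W_i$ of weight at most $h_i(j)$. Let $c(\tau)$ be the minimum weight of an edge of type $\tau$. Building along any ordering $f$ of $\tau$ gives
$$c(\tau)\le H(f):=\sum_{j=0}^{k-1}h_{f_j}(j).$$

*The bound is almost tight.* Let $\varphi_i\le g_i$ be the step function that starts at $0$ and rises to $h_i(j)$ at $x=j/k+4\alpha$, for $1\le j<k$. Put $E_i=\int_0^1(g_i-\varphi_i)\ge0$. Then
$$\frac{a(W_i)}m=\int_0^1g_i=E_i+\frac1k\sum_jh_i(j)-4\alpha h_i(k-1).\tag{1}$$
Our hypothesis, applied to a lightest bundle, gives $\sum_\tau c(\tau)\ge(b/m)a(W)$. Averaging over the orderings $f$ of each $\tau$, uniformity gives $\sum_\tau\mathbb E_fH(f)=(b/k)\sum_{i,j}h_i(j)$. Together with (1), these yield
$$\sum_{\tau\in I}\mathbb E_f\big[H(f)-c(\tau)\big]+b\sum_iE_i\le4\alpha brD.$$
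All terms on the left are nonnegative. Hence, for every $i$ and every ordering $f$ of every $\tau$,
$$H(f)-c(\tau)=O(\alpha D)\qquad\text{and}\qquad E_i=O(\alpha D).\tag{2}$$

*Using (S).* We show by induction on $p$ that $h_i(p)=O(\varepsilon D)$ for all $i$. The case $p=0$ is trivial, so let $1\le p<k$. Since $\varphi_i=h_i(p-1)$ on $[p/k-\varepsilon,\,p/k]$,
$$g_i(p/k-\varepsilon)\le h_i(p-1)+E_i/\varepsilon=O(\varepsilon D).$$
By (S), some $(p+1)$-face therefore has weight $O(\varepsilon D)$. Choose an ordering $f$ of some $\tau\in I$ that begins with the parts of its vertices, and extend the face greedily along $f$. This gives
$$c(\tau)\le O(\varepsilon D)+\sum_{j>p}h_{f_j}(j)\le O(\varepsilon D)+H(f)-h_{f_p}(p).$$
So $h_{f_p}(p)=O(\varepsilon D)$ by (2).

To reach the other parts, let $i,i'$ be adjacent. Some ordering has $i$ in position $0$ and $i'$ in position $p$. Swapping these entries changes $H$ by $h_i(p)-h_{i'}(p)$, which is thus $O(\alpha D)$ by (2). As $I$ is connected, the induction step follows.

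Taking $p=k-1$ gives $D=O(\varepsilon D)$, so $D=0$. Now (1) and (2) give $a(W_i)=0$ for all $i$, and hence $a=0$. ∎

## 3. Sampling blocks

From now on, $J$ is an $\alpha$-dense $I$-complex with no $\beta$-space barrier, and $N(e)$ always refers to $J$.

A *block* is a set with exactly $b$ vertices in each $V_i$. Let $X\subseteq V$, and let $\mathcal B$ be a partition of $V\setminus X$ into blocks. A *sample* is a sequence $B_1,\dots,B_s$ of distinct blocks of $\mathcal B$, where $s\ge\alpha^{-3}$. Given a sample, put
$$W=B_1\cup\dots\cup B_s,\qquad W_i=W\cap V_i,\qquad m=bs.$$
Let $R$ be the $I$-complex formed by the faces of $J$ that lie in $W$ and meet each $B_\ell$ at most once.

Call a subset of $V$ *simple* if it is a Boolean combination of $V_1,\dots,V_r$ and at most $C$ sets $N(e)$, where each $e\subseteq X\cup W$ is a face of $J$. Let $J(A_1,\dots,A_j)$ count the tuples in $A_1\times\dots\times A_j$ whose entries form a $j$-face of $J$, and define $R(A_1,\dots,A_j)$ likewise. The sample is *typical* if
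$$\left|\frac{R(A_1,\dots,A_j)}{m^j}-\frac{J(A_1,\dots,A_j)}{n^j}\right|\le\alpha\tag{3}$$
for all $j\in[k]$ and all simple $A_1,\dots,A_j$. For $j=1$, this compares $|A_1\cap W|/m$ with $|A_1|/n$.

**Lemma 3.** *For every $d$ there is $s$ such that the following holds when $n$ is large and $|X|\le d$. Fix any $B_1\in\mathcal B$, and choose $B_2,\dots,B_s\in\mathcal B$ independently and uniformly. With probability at least $1/2$, the result is a typical sample.*

*Proof.* Fix $P\subseteq[s]$ with $1\in P$ and $|P|=k^2C+1$, and condition on the blocks in these positions. Fix simple sets $A_1,\dots,A_j$ defined by faces inside $X\cup\bigcup_{\ell\in P}B_\ell$. The number of such choices is bounded independently of $s$ and $n$. Every instance of (3) arises in this way for some $P$.

Let $Y$ count the choices of distinct positions $\ell_1,\dots,\ell_j$ and vertices $v_1\in A_1\cap B_{\ell_1},\dots,v_j\in A_j\cap B_{\ell_j}$ that form a $j$-face. If the blocks are distinct, then $Y=R(A_1,\dots,A_j)$.

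Each tuple of distinct positions outside $P$ contributes $J(A_1\setminus X,\dots,A_j\setminus X)/|\mathcal B|^j$ to $\mathbb EY$. The other $O(Cs^{j-1})$ tuples contribute $O(1)$ each. Thus
$$\mathbb EY/m^j=J(A_1,\dots,A_j)/n^j+O(C/s+d/n).$$
Changing one block outside $P$ changes $Y$ by $O(s^{j-1})$. So $|Y-\mathbb EY|\ge\alpha m^j/2$ has probability at most $2e^{-\Omega(\alpha^2s)}$.

There are at most $s^{k^2C}$ sets $P$, and a block is repeated with probability $O(s^2/n)$. A union bound completes the proof, taking first $s$ and then $n$ large. ∎

**Lemma 4.** *Every typical sample has the following properties.*

*(a) $R$ is $3\alpha$-dense. For each $x\in X$ there is a $(k-1)$-face $e_x$ of $R$ with $e_x\cup\{x\}\in J$.*

*(b) $R$ satisfies (S).*

*(c) Let $L\subseteq\mathbb Z^W$ be generated by the vectors $\chi(e)$ for edges $e$ of $R$. If $J$ has no $\mu$-divisibility barrier, then $\mathbf u_v-\mathbf u_w\in L$ whenever $v,w$ lie in the same $W_i$.*

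*Proof.* (a) Let $e\subseteq X\cup W$ be a $j$-face of $J$, and let $i$ be admissible for it. The blocks meeting $e$ contain at most $kb\le\alpha m$ vertices of $W_i$. Applying (3) to $N(e)\cap V_i$, we find that
$$\text{at least }(\delta_j(J)/n-2\alpha)m\text{ vertices of }N(e)\cap W_i\text{ lie in blocks disjoint from }e.\tag{4}$$
All singletons in $W$ are faces, so $R$ is $3\alpha$-dense. We obtain $e_x$ by extending $\{x\}$ greedily using (4).

(b) Suppose that $S\subseteq W$ violates (S) for some $p$. For $j<p$, fewer than $(p/k-\varepsilon)m$ vertices of an admissible part fail to extend a given $j$-face in $R$. So for each $i$, building along an ordering with $f_p=i$, we find a $p$-face $e_i\subseteq S$ of $R$ for which $i$ is admissible. Consider the simple set
$$A=\bigcup_{i\in[r]}\big(V_i\setminus N(e_i)\big).$$
By (4), $|A\cap W_i|\le(p/k+3\alpha)m$. Since $S$ contains no $(p+1)$-face of $R$, every vertex of $(S\cap W_i)\setminus A$ lies in a block meeting $e_i$. So $|A\cap S\cap W_i|\ge(p/k-\varepsilon-\alpha)m$. It follows that
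$$|A\cap W_i|=(p/k+O(\varepsilon))m\qquad\text{and}\qquad|(A\cap W)\setminus S|=O(\varepsilon m).$$
In particular, $A$ contains only $O(\varepsilon m^{p+1})$ of the $(p+1)$-faces of $R$.

By (3), $|A\cap V_i|=(p/k+O(\varepsilon))n$, and $A$ contains only $O(\varepsilon n^{p+1})$ of the $(p+1)$-faces of $J$. By downward closure, only $O(\varepsilon n^k)$ edges have more than $p$ vertices in $A$. Adding or deleting $O(\varepsilon n)$ vertices turns $A$ into a $\beta$-space barrier, a contradiction.

(c) Divide each $W_i$ into *classes*, with $v,w$ in the same class when $\mathbf u_v-\mathbf u_w\in L$. Let $e$ be a $(k-1)$-face of $R$, and let $i$ be admissible for it. The vertices of $W_i$ that complete $e$ to an edge of $R$ all lie in one class, which we call $U(e,i)$. Every class has this form, because every vertex lies in an edge. By (4), each class has size at least $(\delta_{k-1}(J)/n-2\alpha)m>m/(k+1)$. So there are at most $kr$ classes.

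We now extend the classes to a partition of $V$. Choose $(k-1)$-faces $e_1,\dots,e_C$ of $R$ independently and uniformly. A given vertex of $W$ lies in $\Omega(m^{k-1})$ edges of $R$, so the probability that it completes no $e_\ell$ to an edge of $R$ is at most $e^{-\Omega(C)}\le\alpha$. Fix a choice for which at most $\alpha rm$ vertices are missed in this way.

Colour each $v\in V_i$ with the class $U(e_\ell,i)$, where $\ell$ is the least index with $v\in N(e_\ell)$. If there is no such index, use one fixed class in $W_i$. The set $U^*$ of vertices with colour $U$ is simple. A vertex of $W$ receives its own class as its colour unless it is missed or lies in a block meeting some $e_\ell$. So only $O(\alpha m)$ vertices of $W$ are miscoloured. By (3),
$$|U^*|\ge\delta_{k-1}(J)-O(\alpha n)\ge\delta_{k-1}(J)-\mu n.$$

Let $\mathcal Q$ be the partition into the sets $U^*$. Define a homomorphism $\psi:\mathbb Z^{\mathcal Q}\to\mathbb Z^W/L$ by $\psi(\mathbf u_{U^*})=\mathbf u_v+L$, for any $v\in U$.

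Suppose that $J(U_1^*,\dots,U_k^*)\ge\mu n^k$. Then $R(U_1^*,\dots,U_k^*)\ge(\mu-\alpha)m^k$ by (3). Only $O(\alpha m^k)$ of these tuples contain a miscoloured vertex. So $R$ has an edge whose vertices lie in $U_1,\dots,U_k$ respectively, and hence $\psi(\mathbf u_{U_1^*}+\dots+\mathbf u_{U_k^*})=0$.

Thus $\psi$ vanishes on $L^\mu_{\mathcal Q}$. By definition of the classes, it does not vanish on $\mathbf u_Q-\mathbf u_{Q'}$ for distinct $Q,Q'\in\mathcal Q$ inside the same $V_i$. If some $W_i$ had two classes, $\mathcal Q$ would therefore be a $\mu$-divisibility barrier. ∎

## 4. The exchange

We need Erdős's box theorem [1], and include its standard proof.

**Lemma 5.** *Given $s,t$ and $\rho>0$, let $\mathcal Y_1,\dots,\mathcal Y_s$ be sufficiently large finite sets. Then every subset of $\mathcal Y_1\times\dots\times\mathcal Y_s$ of density at least $\rho$ contains a box $\mathcal Z_1\times\dots\times\mathcal Z_s$ with all $|\mathcal Z_\ell|=t$.*

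*Proof.* Draw $t$ independent uniform elements from each of the first $\ell$ sets, and one from each remaining set. Let $\pi_\ell$ be the probability that all $t^\ell$ resulting tuples lie in the subset. Then $\pi_0\ge\rho$. Conditioning on the draws outside $\mathcal Y_\ell$ and applying Jensen's inequality gives $\pi_\ell\ge\pi_{\ell-1}^{\,t}$. So $\pi_s\ge\rho^{t^s}$. For large sets, this exceeds the probability that two draws from the same set coincide. ∎

**Lemma 6.** *For every $d$ there is $q=q(d)$ such that the following holds for large $n$. Let $|X|\le d$, and let $\mathcal B$ partition $V\setminus X$ into blocks.*

*(a) If $\mathcal Y\subseteq\mathcal B$ and $|\mathcal Y|\ge q$, then some union of blocks of $\mathcal B$, including at least one from $\mathcal Y$, has a balanced perfect matching.*

*(b) If $J$ has no $\mu$-divisibility barrier and $n\mathbf 1\in\langle I\rangle$, then the union of $X$ with some at most $q$ blocks of $\mathcal B$ has a perfect matching.*

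*Proof.* Take $s$ from Lemma 3.

*Step 1: covering a sample.* For each typical sample, we find a multiset $M$ of faces of $R$ with $\chi(M)=t\mathbf 1$ for some $t\ge1$. Lemmas 2 and 4 give a balanced multiset $M_0$ of edges that contains every edge of $R$ and covers all vertices equally often. In case (a), take $M=M_0$.

In case (b), define the type of a vector in $\mathbb Z^W$ by summing its coordinates over each part. By Lemma 4(c), $L$ contains every vector of type zero. As $R$ has edges of every type in $I$, the lattice $L$ contains every vector whose type is in $\langle I\rangle$. Now
$$\sum_{x\in X}\operatorname{type}(e_x)=\sum_{x\in X}\operatorname{type}(e_x\cup\{x\})-(n-b|\mathcal B|)\mathbf 1\in\langle I\rangle.$$
So $\sum_{x\in X}\chi(e_x)=\sum_ez_e\chi(e)$ for some integers $z_e$, where $e$ ranges over the edges of $R$. Take $1+\max_e|z_e|$ copies of $M_0$, subtract $z_e$ from the multiplicity of each edge $e$, and add one copy of $e_x$ for each $x\in X$. The result is the required $M$.

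*Step 2: blowing up the sample.* Label the vertices of each block by $[r]\times[b]$, with the first coordinate recording the part. Label $X$ injectively by elements of $[r]\times[d]$ in the same way. A sample then labels $X\cup W$, each vertex of $W$ being identified by its block's position and its label in that block. The *pattern* of the sample is the labelled complex that $J$ induces on $X\cup W$.

There are at most $\Pi$ possible patterns, where $\Pi$ is independent of $J$ and $n$. Samples with the same pattern can use the same labelled multiset $M$. So we may assume that $t\le t^*$, where $t^*$ is also independent of $J$ and $n$. Choose $q\ge st^*$ so that Lemma 5, with $\rho=1/(2\Pi)$ and any $t\le t^*$, applies to sets of size at least $q$.

In case (b), put $\mathcal Y=\mathcal B$. By Lemma 3, at least a $\rho$-fraction of $\mathcal Y\times\mathcal B^{s-1}$ consists of typical samples with one common pattern. Take $M$ and $t$ for that pattern. Lemma 5 gives a box $\mathcal Z_1\times\dots\times\mathcal Z_s$ of such samples, with all $|\mathcal Z_\ell|=t$ and $\mathcal Z_1\subseteq\mathcal Y$. The families $\mathcal Z_\ell$ are pairwise disjoint, since the blocks of a sample are distinct. Let $Z$ be the union of these $st$ blocks.

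*Step 3: matching the blow-up.* Each vertex $w$ of $R$ in position $\ell$ has $t$ *copies* in $Z$, namely the vertices with its label in the blocks of $\mathcal Z_\ell$. Replace the $t$ occurrences of $w$ in $M$ by its $t$ different copies. This turns $M$ into a partition of $Z$.

Each member of $M$ meets each block at most once, so its image lies in a single sample of the box. Since that sample has the common pattern, every edge becomes an edge of $J$ of the same type. In case (a), we obtain a balanced perfect matching of $Z$. In case (b), the image of each $e_x$ also forms an edge with $x$, and we obtain a perfect matching of $Z\cup X$. ∎

**Proof of Theorem 1.** Call a block *good* if it has a balanced perfect matching. The vertex set of any balanced matching splits into good blocks, because disjoint edges whose types form $I$ cover exactly $b$ vertices in each part.

Partition $V$ into $\lfloor n/b\rfloor$ blocks and a remainder of fewer than $rb$ vertices, with as many good blocks as possible. Then fewer than $q_1=q(rb)$ blocks are not good. Otherwise, Lemma 6(a) would give a union of blocks, not all good, that can be cut again into good blocks.

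Let $X$ be the union of the remainder and the blocks that are not good. Then $|X|\le rbq_1$, and the good blocks give a balanced matching covering $V\setminus X$. This proves (i).

For (ii), apply Lemma 6(b) to $X$ and the family of good blocks. It gives a perfect matching of the union of $X$ with at most $q_2=q(rbq_1)$ of them. The other good blocks supply a balanced matching of all remaining vertices. Both parts of the theorem therefore hold with $K=rb(q_1+q_2)$. ∎
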